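\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\gv}{\nabla^{\mathrm v}}
\newcommand{\gh}{\nabla^{\mathrm h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Bounded classes in variable negative curvature]{Bounded cohomology and differential forms\\ in variable negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a complete Riemannian manifold $M$ with sectional curvature at most $-1$, each bounded closed $2$-form determines a class in $H^2_b(M)$. Dall'Ara, Frigerio and Had\v{z}iosmanovi\'c showed that, in constant curvature, the class determines the form exactly when the limit set of $\pi_1(M)$ is the whole sphere at infinity.

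We prove this in variable curvature. For surfaces we need no further hypothesis, not even a lower curvature bound. In higher dimensions it suffices that the curvature be bounded and its derivative grow subexponentially, or that $M$ have small volume growth (for instance, finite volume). We also show that a simply connected complete surface of curvature at most $-1$ whose ideal triangles all have the same area has constant curvature. The proofs rest on Liouville theorems for the geodesic transport equation.
\end{abstract}

\maketitle

\section{Introduction}

Bounded cohomology, which Gromov~\cite{Gro82} turned into a tool of Riemannian geometry, is computed from the singular cochains that are uniformly bounded on simplices. It tends to be very large in negative curvature, where differential forms give a supply of explicit classes. Throughout this paper, $M=\Mt/\Gamma$ is a connected complete Riemannian manifold of dimension $n\geq2$ with sectional curvature $K\leq -1$, and $\Mt$ is its universal covering. Geodesic triangles in $M$ have area at most $\pi$, so integration over them gives a linear map
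\[
\psi\colon Z\Omega^2_b(M)\to H^2_b(M)
\]
on the space of smooth bounded closed $2$-forms.

For closed $M$ this map is injective, whether or not the curvature is constant. This is due to Barge and Ghys~\cite{BG} for surfaces, and to Battista, Francaviglia, Moraschini, Sarti and Savini~\cite{BFMSS} in every dimension. The non-compact case was taken up by Dall'Ara, Frigerio and Had\v{z}iosmanovi\'c~\cite{DFH}. Say that $M$ is \emph{of the first kind} if the limit set of $\Gamma$ is all of $\partial\Mt$, and \emph{of the second kind} if not. Their main theorem states that, when $K\equiv-1$, the map $\psi$ is injective if and only if $M$ is of the first kind. In variable curvature, Frigerio and Had\v{z}iosmanovi\'c~\cite{FH} have since shown that one particular form, the area form of an oriented surface of pinched negative curvature, lies outside $\ker\psi$ unless the surface is a disc or a cylinder.

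We extend the theorem of~\cite{DFH} to variable curvature. Denote by $R$ the curvature tensor and by $\rho$ the distance from a basepoint, and consider the following conditions on $M$:
\begin{itemize}
\item[(A)] $n=2$;
\item[(B)] $R$ is bounded, and $e^{-\sigma\rho}|\nabla R|$ is bounded for every $\sigma>0$;
\item[(C)] $\int_M e^{-2\rho}\,d\mathrm{vol}<\infty$.
\end{itemize}

\begin{thmintro}\label{main}
Let $M$ be a complete Riemannian manifold with $K\leq-1$ which satisfies at least one of \textup{(A)}, \textup{(B)}, \textup{(C)}. Then $\psi\colon Z\Omega^2_b(M)\to H^2_b(M)$ is injective if and only if $M$ is of the first kind.
\end{thmintro}

By rescaling, case (A) settles the question for all complete surfaces whose curvature has a negative upper bound. Case (B) contains the theorem of~\cite{DFH}. In cases (A) and (C) the curvature may be unbounded below, and in no case do we restrict the injectivity radius or the derivatives of the forms.

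\begin{corintro}\label{cor}
The map $\psi$ is injective for:
\begin{enumerate}
\item every complete manifold of finite volume with $K\leq-1$;
\item every negatively curved locally symmetric manifold of the first kind;
\item every regular covering of a closed negatively curved manifold, other than the universal one.
\end{enumerate}
\end{corintro}

As in~\cite{DFH}, the ``only if'' part of Theorem~\ref{main} is easy, and the ``if'' part reduces to a statement of integral geometry. In this statement $\Gamma$ may be trivial.

\begin{thmintro}\label{triangles}
Let $M$ be as in Theorem~\ref{main}, and let $\omega\in Z\Omega^2_b(M)$. If the lift of $\omega$ has zero integral over every ideal triangle of $\Mt$, then $\omega=0$.
\end{thmintro}

For surfaces we obtain more.

\begin{thmintro}\label{area}
Let $\Mt$ be a complete simply connected surface with $K\leq-1$, and let $f$ be a bounded smooth function on $\Mt$. If
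\[
\int_T f\,dA=\kappa
\]
for some constant $\kappa$ and every ideal triangle $T$, then $f=-\kappa K/\pi$. In particular, if all ideal triangles have the same area, then $K$ is constant.
\end{thmintro}

The last assertion was proved in~\cite{BG} for universal coverings of closed surfaces. A rigidity theorem in a similar spirit, also without a group action, is Biswas' M\"obius rigidity of surfaces of pinched negative curvature~\cite{Bis}.

The proof of Theorem~\ref{triangles} in constant curvature~\cite{DFH} restricts $\omega$ to totally geodesic planes and applies a Wiener Tauberian theorem for the Helgason--Fourier transform. Neither step is available here. We use the vanishing of the integrals to construct, on the unit tangent bundle $S\Mt$, a bounded $C^1$ solution of the transport equation
\begin{equation}\label{transport}
Xu(x,v)=\alpha_x(v),
\end{equation}
where $X$ is the geodesic vector field and $d\alpha=\omega$. We must then show that $u$ does not depend on $v$. On closed manifolds this follows from energy identities~\cite{GK,CS}, which also work on $\Mt$ for data decaying at infinity~\cite{LRS}. Our data do not decay, and the volume of $\Mt$ grows at least exponentially, so the boundary terms in these identities are not negligible.

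Under (C), a weighted form of the Pestov identity is enough. For surfaces, we multiply $e^{i\lambda u}$ by a flow-invariant distribution whose Fourier modes along the fibres are square integrable and have negative weights. The positive modes of the product can then be handled in $L^2$, whatever the volume growth. This builds on the use of fibrewise holomorphic functions and distributions by Paternain, Salo and Uhlmann~\cite{PSU13,PSU15}; see also~\cite{BLP}. Under (B), we show that $u$ is automatically smooth along the fibres, and apply a Carleman estimate of Paternain and Salo~\cite{PS}.

We do not know whether Theorem~\ref{main} holds for $n\geq3$ when both (B) and (C) fail. The conditions (A), (B), (C) are used only in the analysis of~\eqref{transport}.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:second} deals with manifolds of the second kind. In Section~\ref{sec:boundary} we pass from bounded classes to ideal triangles, and from these to equation~\eqref{transport}. We study this equation on surfaces in Section~\ref{sec:surfaces}, and in any dimension in Section~\ref{sec:higher}. Section~\ref{sec:proofs} assembles the proofs of the results stated above.

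\section{Preliminaries}\label{sec:prelim}

\subsection{Bounded cohomology and differential forms}
We use real coefficients, and write $\omega$ both for a form in $Z\Omega^2_b(M)$ and for its lift. The supremum of $|\omega|$ on orthonormal pairs is denoted by $\|\omega\|_\infty$. For $x,y,z\in\Mt$, the straight triangle with these vertices is the geodesic cone from $z$ over the segment $[x,y]$. Let $c(x,y,z)$ be the integral of $\omega$ over it. By Stokes' Theorem, $c$ is an alternating $\Gamma$-invariant cocycle on $\Mt^3$. It is bounded by $\pi\|\omega\|_\infty$ (see Lemma~\ref{extension}). Evaluating $c$ on the vertices of lifts of singular triangles gives a bounded singular cocycle on $M$, whose class is $\psi(\omega)$.

Fix $o\in\Mt$. Under the canonical isomorphism $H^2_b(M)\cong H^2_b(\Gamma)$, the class $\psi(\omega)$ is represented by $(g_0,g_1,g_2)\mapsto c(g_0o,g_1o,g_2o)$; see~\cite{Gro82,Fri}. We write $\rho$ for the distance from $o$ in $\Mt$, and for the distance from its image in $M$.

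\subsection{Jacobi fields and the unit tangent bundle}
Put $\Mb=\Mt\cup\partial\Mt$. For $v\in S_x\Mt$, let $v^+$ and $v^-$ be the forward and backward endpoints of the geodesic tangent to $v$. The operator $R_v=R(\cdot,v)v$ on $v^\perp$ is at most $-1$, so normal Jacobi fields satisfy $|J|''\geq|J|$.

Let $e\in T_x\Mt$ and $y\in\Mb\setminus\{x\}$. Along the unit speed geodesic from $x$ to $y$ there is a unique normal Jacobi field $J_{e,y}$ which starts at the normal component $e^\perp$ of $e$ and vanishes at $y$ (or stays bounded, if $y$ is ideal). It satisfies
\begin{equation}\label{decay}
|J_{e,y}(t)|\leq \exp(-t)\,|e^\perp|,
\end{equation}
and by uniqueness it depends continuously on $(e,y)$. We have $J'_{e,v^+}(0)=-B_ve^\perp$, where $B_v\geq1$ is a symmetric operator on $v^\perp$, continuous in $v$.

We split tangent vectors of $S\Mt$ into horizontal and vertical parts $(e,w)\in T_x\Mt\oplus v^\perp$. For a function $u$ on $S\Mt$, the vectors $\gh u,\gv u\in v^\perp$ are defined by
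\[
du(e,w)=\langle e,v\rangle Xu+\langle\gh u,e\rangle+\langle\gv u,w\rangle .
\]
Busemann functions are of class $C^2$~\cite{HI}. Hence the weak stable leaves $\{v^+=\mathrm{const}\}$ and the weak unstable leaves $\{v^-=\mathrm{const}\}$ are $C^1$ graphs over $\Mt$. Their tangent vectors are, respectively,
\begin{equation}\label{leaves}
(e,-B_ve^\perp)\qquad\text{and}\qquad(e,B_{-v}e^\perp).
\end{equation}
Integrals over unit tangent bundles refer to the Liouville measure. We identify vectors and covectors by the metric.

\section{Non-injectivity for manifolds of the second kind}\label{sec:second}

The argument of~\cite{DFH} uses the convex core. Convex hulls are hard to control without a lower curvature bound, so we work with geodesic segments only.

\begin{prop}\label{second}
If $M$ is of the second kind, then $\ker\psi\neq0$.
\end{prop}

\begin{proof}
Let $G\subseteq\Mt$ be the union of all segments with both endpoints in $\Gamma o$. Suppose that points $x_k\in G$ converge to $\xi\in\partial\Mt$. Triangles are uniformly thin, so each $x_k$ lies at bounded distance from a segment $[o,g_ko]$, and then $g_ko\to\xi$. Thus $G$ accumulates at infinity only on the limit set, and cannot be dense. Since $G$ is $\Gamma$-invariant, its image misses a ball of $M$. Let $\alpha$ be a non-closed $1$-form with compact support in this ball. For $\omega=d\alpha$, Stokes' Theorem gives $c=0$ on $(\Gamma o)^3$, so $\psi(\omega)=0$.
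\end{proof}

\section{Boundary cocycles and the transport equation}\label{sec:boundary}

In this section we fix $\omega\in Z\Omega^2_b(M)$ and assume only that $K\leq-1$.

\subsection{Integrals over ideal triangles}
For $y\in\Mb$, define a $1$-form on $\Mt$ by
\[
\alpha_y(e)=\int_0^{d(x,y)}\omega\bigl(J_{e,y}(t),\dot\gamma(t)\bigr)\,dt,\qquad e\in T_x\Mt,
\]
where $\gamma$ runs from $x$ to $y$. By~\eqref{decay}, $\alpha_y(e)$ is continuous in $(e,y)$ and $|\alpha_y(e)|\leq\|\omega\|_\infty|e^\perp|$. For $y\in\Mt$, this is the smooth primitive of $\omega$ given by the Poincar\'e Lemma and the geodesic contraction to $y$. It vanishes along geodesics through $y$. Hence
\begin{equation}\label{cone}
c(x,y,z)=\int_{[x,y]}\alpha_z .
\end{equation}
Call a triple in $\Mb^3$ \emph{admissible} if no ideal point occurs in it twice.

\begin{lemma}\label{extension}
Formula~\eqref{cone} extends $c$ to a continuous alternating cocycle on admissible triples, bounded by $\pi\|\omega\|_\infty$.
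\end{lemma}

\begin{proof}
Near $x=y\in\Mt$ we use $|c|\leq\|\omega\|_\infty d(x,y)$. For $x\neq y$, let $\gamma$ be the geodesic line through $x$ and $y$. The integrand vanishes if $z$ lies in the closure of $\gamma$. Otherwise, let $\vartheta(t)$ be the angle at $\gamma(t)$ between $\dot\gamma(t)$ and the direction of $z$. Hessian comparison gives $\vartheta'\geq\sin\vartheta$. Therefore
\[
|\alpha_z(\dot\gamma(t))|\leq\|\omega\|_\infty\sin\vartheta(t)\leq\|\omega\|_\infty/\cosh(t-t_z),
\]
where $\vartheta(t_z)=\pi/2$. This proves the bound. If $y$ is ideal and $z\neq y$, then $\vartheta(t_1)>\pi/2$ for some $t_1$. This persists for nearby triples, whose integrands are thus dominated by $\|\omega\|_\infty/\cosh(t-t_1)$ for $t\geq t_1$. The same applies at $x$, and dominated convergence gives continuity. Alternation and the cocycle identity pass to the limit.
\end{proof}

For distinct ideal points, $c(\xi_0,\xi_1,\xi_2)$ is the integral of $\omega$ over the geodesic cone from $\xi_2$ over the line joining $\xi_0$ to $\xi_1$. This is what we mean by the \emph{integral over an ideal triangle}.

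The next statement is a case of~\cite[Proposition 3.1]{BI}, which plays the same role in~\cite{DFH,FH}. We give a direct proof.

\begin{prop}\label{vanishing}
If $M$ is of the first kind and $\psi(\omega)=0$, then $\omega$ has zero integral over every ideal triangle.
\end{prop}

\begin{proof}
There is a bounded function $\beta\colon\Gamma\to\R$ such that
\[
c(o,ho,hgo)=\beta(h)+\beta(g)-\beta(hg)\qquad(g,h\in\Gamma).
\]
Let $g$ be loxodromic, with repelling and attracting points $g^-$ and $g^+$. Averaging $c(g^{-k}o,o,go)=\beta(g^k)+\beta(g)-\beta(g^{k+1})$ over $k\geq0$ gives
\begin{equation}\label{beta}
\beta(g)=c(g^-,o,go).
\end{equation}
Let $h\in\Gamma$ satisfy $hg^+\neq g^-$. For large $k$ the element $hg^k$ is loxodromic, and its repelling point tends to $g^-$. Apply~\eqref{beta} to $g^k$ and to $hg^k$, and let $k\to\infty$. With $(\eta,\xi)=(g^-,g^+)$ we find
\[
c(o,ho,h\xi)=\beta(h)+c(\eta,o,\xi)-c(\eta,o,h\xi).
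\]
As $M$ is of the first kind, the pairs $(g^-,g^+)$ are dense in $(\partial\Mt)^2$, and $\Gamma$ acts minimally on $\partial\Mt$ (see~\cite[\S8.2]{Gro87}). So the last identity holds whenever $\eta\notin\{\xi,h\xi\}$. By the cocycle identity, $c(\eta,\xi,\xi')$ is then independent of $\eta\notin\{\xi,\xi'\}$ for $\xi'\in\Gamma\xi\setminus\{\xi\}$. By continuity this is true for all $\xi'\neq\xi$. Being alternating, $c$ is independent of each of its arguments on triples of distinct ideal points. It is thus constant there, and the constant is zero by alternation.
\end{proof}

\subsection{Solving the transport equation}

\begin{prop}\label{solution}
Suppose that $\omega$ has zero integral over every ideal triangle, and put $\alpha=\alpha_o$. There is a bounded real function $u\in C^1(S\Mt)$ with $Xu=\alpha(v)$. The fields $W=\gv u$ and $P=\alpha^\perp-\gh u$ satisfy
\begin{equation}\label{WP}
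P+B_vW=\alpha_{v^+},\qquad P-B_{-v}W=\alpha_{v^-}.
\end{equation}
In particular they are $\Gamma$-invariant and $|W|\leq\|\omega\|_\infty$. If $n=2$, then also $|P|\leq\|\omega\|_\infty$.
\end{prop}

\begin{proof}
Set $A(x,y)=c(x,y,o)=\int_{[x,y]}\alpha$, so that
\begin{equation}\label{Acocycle}
A(x,y)+A(y,z)-A(x,z)=c(x,y,z).
\end{equation}
By~\eqref{cone} and~\eqref{Acocycle}, the function $A(\cdot,z)$ is $C^1$ on $\Mt$, with differential $\alpha_z-\alpha$. By the hypothesis, there is a function $\varphi$ on $\partial\Mt$ with $A(\eta,\xi)=\varphi(\xi)-\varphi(\eta)$ for all $\eta\neq\xi$. It is bounded and continuous by Lemma~\ref{extension}. Since $c(v^-,x,v^+)=0$ for $v\in S_x\Mt$, we may define
\begin{equation}\label{defu}
u(x,v)=\varphi(v^+)-A(x,v^+)=\varphi(v^-)-A(x,v^-).
\end{equation}
On weak stable and weak unstable leaves, $u$ is $C^1$, with differentials $\alpha-\alpha_{v^+}$ and $\alpha-\alpha_{v^-}$ respectively. In particular $Xu=\alpha(v)$.

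By~\eqref{leaves}, the tangent spaces of the two foliations span $TS\Mt$ and meet in $\R X$. So the two leafwise differentials are restrictions of one continuous $1$-form $\Theta$. By transversality, two nearby points are joined by an arc in a stable leaf followed by an arc in an unstable leaf, with total length comparable to their distance. Integrating $\Theta$ along such paths shows that $u$ is differentiable with $du=\Theta$.

Evaluating $du$ on the vectors~\eqref{leaves} gives~\eqref{WP}. Hence $(B_v+B_{-v})W=\alpha_{v^+}-\alpha_{v^-}$, which bounds $W$. If $n=2$, then $B_{\pm v}$ are positive scalars, and $P$ is a convex combination of $\alpha_{v^+}$ and $\alpha_{v^-}$.
\end{proof}

If a $C^1$ solution of~\eqref{transport} is constant on every fibre, then $\alpha=du$, and so $d\alpha=0$. The next two sections establish this constancy.

\section{A Liouville theorem on surfaces}\label{sec:surfaces}

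Let $n=2$, orient $\Mt$, and let $v_\perp$ be the rotation of $v$ by $\pi/2$. Let $V$ generate the rotations $r_t$ of the fibres, and let $H$ be the horizontal lift of $v_\perp$. The fields $X,H,V$ preserve the Liouville measure, and
\[
[V,X]=H,\qquad [V,H]=-X,\qquad [X,H]=KV.
\]

\begin{thm}\label{liouville2}
Let $\alpha$ be a smooth real $1$-form on $\Mt$ with $d\alpha=f\,dA$ and $f/K$ bounded. Let $u\in C^1(S\Mt)$ be a real function such that $Xu=\alpha(v)$ and $Hu-\alpha(v_\perp)$ is bounded. Then $u$ is constant on every fibre.
\end{thm}

\subsection{Fourier analysis along the fibres}
In this section $\|\cdot\|$ is the norm of $L^2(S\Mt)$, and $\|\cdot\|_r$ is the $L^2$ norm over $\{\rho\leq r\}$. A function $y$ has \emph{weight} $k$ if $Vy=iky$. We write $z_k$ for the component of weight $k$ of $z$, and $\Pi_mz=\sum_{k\geq m}z_k$.

Fix a real number $\lambda$ such that $|\lambda f|\leq|K|/2$, and set
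\[
X_\lambda=X-i\lambda\alpha(v),\qquad H_\lambda=H-i\lambda\alpha(v_\perp),\qquad \eta_\pm=\tfrac12(X_\lambda\mp iH_\lambda).
\]
Then $[V,X_\lambda]=H_\lambda$, the operators $\eta_\pm$ shift weights by $\pm1$, and $\eta_+^*=-\eta_-$. Moreover
\[
[X_\lambda,H_\lambda]=-iQ,\qquad [\eta_+,\eta_-]=\tfrac12Q,
\]
where $Q$ acts in weight $k$ as multiplication by $k|K|+\lambda f$. For $k\geq1$ this function is at least $k/2$.

We use cutoffs $\chi_r=\chi(\rho/r)$, $r\geq1$, where $\chi$ is smooth, non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Since $\rho$ is convex,
\begin{equation}\label{cutoff}
|d\chi_r|\leq C_0/r,\qquad X^2\chi_r=\nabla^2\chi_r(v,v)\leq C_0/r
\end{equation}
for an absolute constant $C_0$.

For $y\in C^1\cap L^2$ of weight $k\geq1$ we have the Guillemin--Kazhdan inequality~\cite{GK}
\begin{equation}\label{GK}
\|\eta_-y\|^2+\tfrac k4\|y\|^2\leq\|\eta_+y\|^2 .
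\end{equation}
For compactly supported $y$ it follows from the formula for $[\eta_+,\eta_-]$. In general, apply it to $\chi_ry$ and let $r\to\infty$.

The following construction is the iterated Beurling transform of~\cite{PSU15}.

\begin{lemma}\label{Phi}
There is a formal series $\Phi=\sum_{k\leq-1}\Phi_k$, with $\Phi_k$ smooth of weight $k$, such that $X\Phi=0$ in each weight, $\sup_k\|\Phi_k\|<\infty$, and $\Phi_{-1}$ vanishes nowhere.
\end{lemma}

\begin{proof}
We take $\lambda=0$ and construct the conjugate series $\Psi_1+\Psi_3+\cdots$. Since $K\leq-1$, uniformization and the Ahlfors--Schwarz Lemma give a biholomorphism $\zeta$ from $\Mt$ to the unit disc. Put $\Psi_1=d\zeta(v)$. This function is in $L^2$ because the disc has finite Euclidean area, and $\eta_-\Psi_1=\frac12\Delta\zeta=0$.

Suppose that $\Psi_k$ is given, and let $y$ range over smooth compactly supported functions of weight $k+1$. By~\eqref{GK}, the functional $\eta_+y\mapsto-\langle\eta_-y,\Psi_k\rangle$ is well defined and has norm at most $\|\Psi_k\|$. It is therefore represented by some $\Psi_{k+2}$ of weight $k+2$ with $\|\Psi_{k+2}\|\leq\|\Psi_k\|$. Then $\eta_-\Psi_{k+2}+\eta_+\Psi_k=0$. Finally, $\Psi_{k+2}$ is smooth because $\eta_-$ is elliptic in each weight.
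\end{proof}

\subsection{A local energy estimate}

\begin{prop}\label{energy}
Let $z=z_1+\dots+z_N\in C^1\cap L^2$, and suppose that $g=\Pi_2X_\lambda z$ is in $L^2$. Then, with an absolute constant $C$,
\[
\|z\|_r^2\leq CN\|g\|\bigl(r^{-1}\|g\|+\|g\|_{2r}\bigr)\qquad(r\geq1).
\]
\end{prop}

\begin{proof}
Put $G=\sum_k\|g_k\|\leq\sqrt N\|g\|$. For $k\geq1$ we have $g_{k+1}=\eta_+z_k+\eta_-z_{k+2}$. Descending induction and~\eqref{GK} give $\|\eta_-z_k\|\leq\|\eta_+z_k\|\leq G$. Summing~\eqref{GK}, we get
\[
\tfrac14\sum_kk\|z_k\|^2\leq\sum_{k\geq1}\bigl(\|\eta_+z_k\|^2-\|\eta_-z_{k+2}\|^2\bigr)\leq2G^2 .
\]
Consequently
\begin{equation}\label{global}
\sum_kk\|z_k\|^2\leq8G^2,\qquad \|z\|+\|Vz\|+\|H_\lambda z\|\leq C\sqrt N\,G .
\end{equation}

We now localize, writing $\chi$ for $\chi_r$. For smooth $z$,
\[
X(\bar zH_\lambda z)-H(\bar zX_\lambda z)=2i\im(\overline{X_\lambda z}\,H_\lambda z)-i\bar zQz .
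\]
Multiply by $\chi$, integrate and take imaginary parts:
\[
\int\chi\,\bar zQz=\im\int\Bigl(2\chi\,\overline{X_\lambda z}\,H_\lambda z+(X\chi)\,\bar zH_\lambda z-(H\chi)\,\bar zX_\lambda z\Bigr).
\]
In the middle term substitute $H_\lambda=VX_\lambda-X_\lambda V$ and integrate by parts, using $VX\chi=H\chi$. The result is
\begin{equation}\label{virial}
\int\chi\,\bar zQz=\int(X^2\chi)\im(\bar zVz)
+2\im\int\overline{X_\lambda z}\,\bigl(\chi H_\lambda z+(X\chi)Vz+(H\chi)z\bigr).
\end{equation}
This involves only first derivatives of $z$, so it holds for $z\in C^1$. The left side is at least $\frac12\|z\|_r^2$.

Consider the first term on the right. By~\eqref{cutoff}, on each fibre $C_0/r-X^2\chi$ is a sum of squares of real linear forms $a(v)$. As $az$ has no negative weights,
\[
\int_{S_x\Mt}a^2\im(\bar zVz)=\int_{S_x\Mt}\im\bigl(\overline{az}\,V(az)\bigr)\geq0 .
\]
So the first term is at most $C_0r^{-1}\sum k\|z_k\|^2\leq CG^2/r$.

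In the second term write $X_\lambda z=\ell+g$, where $\ell=\eta_-z_1+\eta_-z_2$ has weights $0$ and $1$. The part of $H_\lambda z=i(\eta_+-\eta_-)z$ in these weights is $-i\ell$. Hence
\[
\im\int\chi\,\bar\ell\,H_\lambda z=-\int\chi|\ell|^2\leq0 .
\]
The other terms containing $\ell$ involve only $z_1$ and $z_2$, and are at most $CG^2/r$. By~\eqref{global}, the terms containing $g$ are at most $C\sqrt N\,G\|g\|_{2r}$. Since $G\leq\sqrt N\|g\|$, we are done.
\end{proof}

\subsection{Proof of Theorem~\ref{liouville2}}
Put $U=e^{i\lambda u}$. Then $X_\lambda U=0$, and $h=H_\lambda U$ is bounded and continuous. Let $F_N$ be a Jackson kernel: an even non-negative trigonometric polynomial of degree at most $N$, with $\int_{-\pi}^\pi F_N=1$ and $\int_{-\pi}^\pi t^2F_N(t)\,dt\leq CN^{-2}$. The function
\[
U_N=\int_{-\pi}^\pi (U\circ r_t)\,F_N(t)\,dt
\]
is $C^1$, is bounded by $1$, and has weights in $[-N,N]$. From
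\[
X_\lambda(U\circ r_t)=(\cos t\,X_\lambda U-\sin t\,H_\lambda U)\circ r_t
\]
and the evenness of $F_N$ we get
\[
X_\lambda U_N=-\int_{-\pi}^\pi\sin t\,(h\circ r_t-h)\,F_N(t)\,dt .
\]
By the Cauchy--Schwarz inequality, the functions $NX_\lambda U_N$ are uniformly bounded and tend to zero locally uniformly.

Let $\Phi^N=\Phi_{-N}+\dots+\Phi_{-1}$, with $\Phi$ as in Lemma~\ref{Phi}, and put $z^N=\Pi_1(U_N\Phi^N)$. The function $X\Phi^N$ has weights at most $-N$, so $U_NX\Phi^N$ has no positive weights. Therefore
\[
g^N:=\Pi_2X_\lambda z^N=\Pi_2X_\lambda(U_N\Phi^N)=\Pi_2\bigl((X_\lambda U_N)\Phi^N\bigr).
\]
Since $\|\Phi^N\|=O(N^{1/2})$, we have $\|g^N\|=O(N^{-1/2})$, and $\|g^N\|_{2r}=o(N^{-1/2})$ for each $r$. Proposition~\ref{energy} gives $\limsup_N\|z^N\|_r^2\leq C/r$, with $C$ independent of $r$. Hence $z^N\to0$ in $L^2_{\mathrm{loc}}$.

As $\sum k^{-2}\|\Phi_k\|^2<\infty$, for almost every $x$ the series $\Phi$ converges on the circle $S_x\Mt$ to a non-zero element $\Phi_x$ of the Sobolev space $H^{-1}$. On that circle $U_N\to U$ in $C^1$, so $U_N\Phi^N\to U\Phi_x$ in $H^{-1}$. Write $u_x=u(x,\cdot)$. We conclude that, for almost every $x$ and all small rational $\lambda$, the distribution $e^{i\lambda u_x}\Phi_x$ has no positive Fourier modes.

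Fix such an $x$. The Fourier coefficients are entire functions of $\lambda$, so $u_x^j\Phi_x$ has no positive modes for any $j\geq0$. By polynomial approximation in $C^1$, the same is true of $F(u_x)\Phi_x$ for every $F\in C^1(\R)$. Now a distribution without positive modes that vanishes on an open arc is zero, since its Poisson integral is antiholomorphic and tends to zero along the arc. If $u_x$ were not constant, we could choose $F$ so that $F(u_x)$ equals $0$ on one arc and $1$ on another. The first arc would give $F(u_x)\Phi_x=0$, and the second would then give $\Phi_x=0$, a contradiction. So $u_x$ is constant for almost every $x$, and by continuity for every $x$. \qed

\section{Liouville theorems in any dimension}\label{sec:higher}

\subsection{Small volume growth}
The following argument is a weighted form of the Pestov identity, compare~\cite{CS}.

\begin{prop}\label{liouvilleC}
If $M$ satisfies \textup{(C)}, then the function $u$ of Proposition~\ref{solution} is constant on every fibre.
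\end{prop}

\begin{proof}
Differentiate $u(\dot\gamma(t))-u(\dot\gamma(0))=\int_0^t\alpha(\dot\gamma)$ along a variation of the geodesic $\gamma$ with normal Jacobi field $J$. This gives
\[
\bigl[\langle W,J'\rangle-\langle P,J\rangle\bigr]_0^t=\int_0^t\omega(J,\dot\gamma).
\]
As $J$ is arbitrary, $W$ and $P$ are smooth along the flow, with $W'=P$ and $P'+R_vW=\omega(v,\cdot)$. They descend to $SM$, where
\[
X\langle W,P\rangle\geq|P|^2+|W|^2+\omega(v,W).
\]
On each fibre $W$ is a gradient and $v\mapsto\omega(v,\cdot)$ is a Killing field, so the last term has zero integral over the fibre. Thus, for a compactly supported Lipschitz function $\phi$ on $M$,
\[
\int\phi^2(|P|^2+|W|^2)\leq-2\int\phi\,(X\phi)\langle W,P\rangle\leq\int\phi^2|P|^2+\int(X\phi)^2|W|^2 .
\]
Cancel the terms in $P$, take $\phi=\max(e^{-\rho}-e^{-r},0)$, and let $r\to\infty$. Since $W$ is bounded, (C) yields
\[
\int_{SM}e^{-2\rho}\bigl(1-(X\rho)^2\bigr)|W|^2\leq0 .
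\]
But $|X\rho|<1$ almost everywhere, so $W=0$.
\end{proof}

The rest of this section proves the following.

\begin{thm}\label{liouvilleB}
Suppose that $\Mt$ satisfies \textup{(B)}. Let $\alpha$ be a smooth bounded $1$-form on $\Mt$, and let $u\in C^1(S\Mt)$ be a real solution of $Xu=\alpha(v)$ with $u$ and $\gv u$ bounded. Then $u$ is constant on every fibre.
\end{thm}

\subsection{The flow near a geodesic}
Let $\gamma$ be a unit speed geodesic with a parallel orthonormal frame $E_0=\dot\gamma,E_1,\dots,E_{n-1}$. Let $R(t)$ be the matrix of $R_{\dot\gamma(t)}$. Given $b\in\R^{n-1}$ with $|b|\leq2$, we use the sheared Fermi coordinates
\[
(t,y)\longmapsto\exp_{\gamma(t-b\cdot y)}\Bigl(\sum y^iE_i\Bigr),\qquad |t|\leq T,\quad|y|\leq1 .
\]
Let $D=1+\sup|\nabla R|$, the supremum being over the ball of radius $T+3$ about $\gamma(0)$. In the next two lemmas, constants depend only on $n$ and $\sup|R|$.

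\begin{lemma}\label{fermi}
In these coordinates the metric and its inverse are uniformly bounded, all Christoffel symbols are $O(D|y|)$, and $\Gamma^i_{00}=(R(t)y)^i+O(D|y|^2)$ for $i\geq1$.
\end{lemma}

\begin{proof}
The shear is a linear change of coordinates, and $R(t-b\cdot y)=R(t)+O(D|y|)$. So we may take $b=0$. Consider the geodesics $r\mapsto(t,ry)$, $0\leq r\leq1$. Their velocity $N$ has length $|y|$. Differentiating in $t$ and in $y^i$ gives Jacobi fields $J_0$ and $J_i$, with initial data $(E_0,0)$ and $(0,E_i)$, whose values at $r=1$ are the coordinate fields. Rauch comparison bounds the metric and its inverse. In a parallel frame, $J_k(1)=E_k+O(|y|^2)$ for all $k$, and $J_0'=O(|y|^2)$.

Let $Z$ be the covariant derivative of $J_k$ with respect to the $l$-th parameter. Differentiating the Jacobi equation gives
\[
|Z''+R(Z,N)N|\leq C\bigl(D|y|^2+|y|(|J_k'|+|J_l'|)\bigr),
\]
with $Z(0)=0$ and $Z'(0)=R(N,J_l)J_k$. Hence $Z(1)=O(D|y|)$. For $k=l=0$ we get $Z(1)=R(t)y+O(D|y|^2)$.
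\end{proof}

Use $p\in\R^{n-1}$ as a coordinate for the unit vector in the direction of $\partial_t+p\cdot\partial_y$. Geodesics parametrized by $t$ satisfy $dp^i/dt=\sum_{k,l}(p^i\Gamma^0_{kl}-\Gamma^i_{kl})p^kp^l$, where $p^0=1$. So equation~\eqref{transport} becomes
\begin{equation}\label{model}
(L+\mathcal E\cdot\partial_p)u=a,\qquad L=\partial_t+p\cdot\partial_y-R(t)y\cdot\partial_p .
\end{equation}
Here $a=\alpha(\partial_t+p\cdot\partial_y)$ is affine in $p$ with bounded coefficients, and
\begin{equation}\label{error}
\mathcal E=\mathcal E_0(t,y)+\sum_{i\geq1}p^i\mathcal E_i(t,y,p),
\end{equation}
where $\mathcal E_0=O(D|y|^2)$ and the $\mathcal E_i$ are quadratic polynomials in $p$ with coefficients $O(D|y|)$.

Let $(\eta,\xi)$ be the Fourier variables dual to $(y,p)$. The flow of $L$ is linear and volume preserving, and it moves frequencies by $\xi'=-\eta$, $\eta'=R(t)\xi$. Thus $\xi$ is a Jacobi field.

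\begin{lemma}\label{growth}
There are $\kappa_0,c_0>0$ with the following property. Let $\xi''=-R(t)\xi$, and put $E=(|\xi(0)|^2+|\xi'(0)|^2)^{1/2}$. If $\xi(0)\cdot\xi'(0)\geq-\kappa_0|\xi(0)|E$, then
\[
|\xi(t)|\geq c_0\bigl(|\xi(0)|+tE\bigr)\qquad(t\geq0).
\]
\end{lemma}

\begin{proof}
The function $m=|\xi|^2$ satisfies $m''\geq2(|\xi|^2+|\xi'|^2)$. As $R$ is bounded, this is at least $E^2$ on a fixed interval $[0,t_0]$, with $0<t_0\leq1/2$. Take $\kappa_0=t_0/2$. On $[0,t_0]$,
\[
m(t)\geq|\xi(0)|^2-\tfrac12|\xi(0)|Et+\tfrac12E^2t^2\geq\tfrac14\bigl(|\xi(0)|^2+E^2t^2\bigr).
\]
Also $m'(t_0)\geq0$. For $t\geq t_0$, the inequality $m''\geq2m$ then gives $m(t)\geq m(t_0)(1+(t-t_0)^2)$.
\end{proof}

\subsection{Smoothness along the fibres}
The next result is akin to Liv\v{s}ic regularity~\cite{LMM}, and its proof to the radial estimates in H\"older--Zygmund spaces of~\cite{GBL}. By estimating only vertical derivatives we avoid any bound on the derivatives of $\alpha$ or on the higher derivatives of $R$.

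\begin{prop}\label{smooth}
Under the assumptions of Theorem~\ref{liouvilleB}, for every non-integer $s>1$ and every $\sigma>0$,
\[
\sup_x e^{-\sigma\rho(x)}\|u(x,\cdot)\|_{C^s(S_x\Mt)}<\infty .
\]
\end{prop}

\begin{proof}
We will choose a large $T$, and we may assume that $\sigma\leq1/T$. Constants $C$ may depend on $s$, $n$ and the bounds on $R,\alpha,u$, but not on $T$, $\sigma$ or the parameter $\delta$ below. Further dependence is shown by subscripts.

\smallskip
\emph{Step 1: the norms.} For $0<\delta\leq1$ and $F$ on $\R^{n-1}$ or on a sphere, set
\[
\|F\|_{(\delta)}=\inf\bigl\{\|F_1\|_{C^s}+\delta^{-1}\|F_2\|_{C^{1/2}}:F=F_1+F_2\bigr\}.
\]
Smooth cutoffs and changes of coordinates act boundedly on these norms, uniformly in $\delta$. Let $\Delta_j$, $j\geq0$, be the Littlewood--Paley blocks on $\R^{n-1}$, and put $\mu(\eps)=\eps^s+\delta\eps^{1/2}$. The usual description of H\"older spaces gives
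\[
\|F\|_{(\delta)}\asymp\sup_j\|\Delta_jF\|_\infty/\mu(2^{-j}).
\]
(To decompose $F$, split $\sum\Delta_jF$ where the two terms of $\mu$ are equal.) It follows that, if $\Psi$ is a Schwartz function with spectrum in $\{|\xi|\geq\Lambda\}$, then
\begin{equation}\label{pairing}
\Bigl|\int F\Psi\Bigr|\leq C\mu(1/\Lambda)\,\|F\|_{(\delta)}\|\Psi\|_{L^1}.
\end{equation}
The number $\mathcal N=1+\sup_xe^{-\sigma\rho(x)}\|u(x,\cdot)\|_{(\delta)}$ is finite, because $u$ and $\gv u$ are bounded. It suffices to bound $\mathcal N$ independently of $\delta$: the proposition then follows from the Arzel\`a--Ascoli Theorem as $\delta\to0$.

Fix a smooth function $\chi$ supported in the open unit ball of $\R^{n-1}$ and equal to $1$ near $0$. Given $x$ and an orthonormal basis $e_0,\dots,e_{n-1}$ of $T_x\Mt$, let $v(q)$ be the unit vector in the direction of $e_0+\sum q^ie_i$. Put $F(q)=\chi(q)u(x,v(q))$. For $j\geq1$ write $\eps=2^{-j}$ and $\mathcal M=\mu(\eps)\,\mathcal Ne^{\sigma\rho(x)}$. We claim that
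\begin{equation}\label{key}
|\Delta_jF(q_0)|\leq\bigl(CT^{-1/2}+C_T\,\eps D\bigr)\mathcal M\qquad(q_0\in\R^{n-1}),
\end{equation}
where $D$ refers to the ball about $x$.

\smallskip
\emph{Step 2: comparison with the linear flow.} If $|q_0|\geq2$, the left side of~\eqref{key} is $O(\eps^{s+1})$, so assume $|q_0|\leq2$. Use the coordinates of Lemma~\ref{fermi} along the geodesic tangent to $v(q_0)$. Choose $b$ so that $dt$ vanishes on $e_0^\perp$ at $x$; then $|b|=|q_0|$. On the fibre over $x$ we have $q=q_0+\mathsf Ap$, where the matrix $\mathsf A$ and its inverse are uniformly bounded. Put
\[
\zeta(y,p)=\chi(y)\chi(q_0+\mathsf Ap),\qquad U=\zeta u .
\]
Then
\begin{equation}\label{block}
\Delta_jF(q_0)=\int U(0,0,\eps p)\,\phi(p)\,dp,
\end{equation}
where $\hat\phi$ is supported in a fixed annulus and has uniformly bounded derivatives of each order. As $\sigma T\leq1$, we have $\|U(t,y,\cdot)\|_{(\delta)}\leq C\mathcal Ne^{\sigma\rho(x)}$ for $|t|\leq T$. The same holds with any derivative of $\zeta$ in place of $\zeta$. By~\eqref{model},
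\begin{equation}\label{LU}
LU=\zeta a+u\,(L+\mathcal E\cdot\partial_p)\zeta+(\dv_p\mathcal E)U-\dv_p(\mathcal EU).
\end{equation}

Let $\Psi(t,y,p)$ solve $L\Psi=0$ with Schwartz initial data, and set
\[
I(t)=\iint U(t,\eps y,\eps p)\,\Psi(t,y,p)\,dy\,dp .
\]
The field $L$ is divergence free and commutes with dilations of $(y,p)$. So $I'(t)$ is given by the same integral with $LU$ in place of $U$. Suppose that $\Psi(t)$ has spectrum in $\{|\xi|\geq\Lambda\}$, with $\Lambda\geq1/C$. Then
\begin{align}
|I(t)|&\leq C\Lambda^{-1/2}\mathcal M\,\|\Psi(0)\|_{L^1},\label{I}\\
|I'(t)|&\leq C\eps D\mathcal M\iint(1+|y|+|p|)^2\bigl(|\Psi|+|\partial_p\Psi|\bigr)\,dy\,dp .\label{Iprime}
\end{align}
Indeed,~\eqref{I} follows from~\eqref{pairing}, applied for each $y$, since $\mu(\eps/\Lambda)\leq C\Lambda^{-1/2}\mu(\eps)$.

For~\eqref{Iprime} we go through the terms of~\eqref{LU}. The first is bounded in $C^{s+1}$ as a function of $p$, so it contributes at most $C\eps^{s+1}\|\Psi\|_{L^1}$. The second and third are products of $u$ with compactly supported functions of $p$ whose $C^k$ norms are $O(D|y|)$ for each $k$. After the dilation, \eqref{pairing} bounds their contribution by $C\eps D\mathcal M\iint|y||\Psi|$. The last term contributes
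\[
\eps^{-1}\iint(\mathcal E_0U)(t,\eps y,\eps p)\cdot\partial_p\Psi+\sum_i\iint(\mathcal E_iU)(t,\eps y,\eps p)\cdot p^i\partial_p\Psi .
\]
The spectra of $\partial_p\Psi$ and $p^i\partial_p\Psi$ lie in that of $\Psi$. So~\eqref{pairing} and the bounds on the terms of~\eqref{error} complete the proof of~\eqref{Iprime}.

\smallskip
\emph{Step 3: proof of~\eqref{key}.} Let $1=\sum_{k\geq0}\varrho_k(\eta)$ be a dyadic partition of unity. Choose smooth functions $\theta_\pm$ on $\R$ with sum $1$ and with supports in $\{\pm\nu\geq-\kappa_0\}$. Define solutions $\Psi_k^\pm$ of $L\Psi=0$ by
\[
\widehat{\Psi_k^\pm}(0,\eta,\xi)=\varrho_k(\eta)\,\hat\phi(\xi)\,\theta_\pm(\nu),\qquad
\nu=\frac{-\xi\cdot\eta}{|\xi|\sqrt{|\xi|^2+|\eta|^2}} .
\]
Let $I_k^\pm$ be the corresponding integrals. By~\eqref{block} and the continuity of $U$,
\[
\Delta_jF(q_0)=\sum_{k\geq0}\bigl(I_k^+(0)+I_k^-(0)\bigr).
\]
We have $\Psi_k^\pm(0,y,p)=2^{k(n-1)}\Theta_k^\pm(2^ky,p)$, where the $\Theta_k^\pm$ lie in a bounded subset of the Schwartz space. For $|t|\leq T$, the flow of $L$ and its inverse differ from the identity by at most $C_T|t|$. Hence $\|\Psi_k^\pm(0)\|_{L^1}\leq C$, and the integral in~\eqref{Iprime} is at most $C_T(1+2^k|t|)$.

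By Lemma~\ref{growth} and its time reversal, for $t\geq0$ the spectrum of $\Psi_k^\pm(\pm t)$ lies in $\{|\xi|\geq(1+2^kt)/C\}$. Apply~\eqref{I} at time $\pm T2^{-2k/3}$, and integrate~\eqref{Iprime} up to that time. This gives
\[
|I_k^\pm(0)|\leq\bigl(CT^{-1/2}2^{-k/6}+C_T\,\eps D\,2^{-k/3}\bigr)\mathcal M .
\]
Summing over $k$ proves~\eqref{key}.

\smallskip
\emph{Step 4: absorption.} We have $\|u(x,\cdot)\|_{(\delta)}\leq C_1\sup\|\Delta_jF\|_\infty/\mu(2^{-j})$, where the supremum is over all $j$ and all orthonormal bases. Fix $T$ so large that $C_1CT^{-1/2}\leq1/4$. If $j\geq1$ and $C_1C_T2^{-j}D\leq1/4$, we use~\eqref{key}. For the remaining $j$, the boundedness of $u$ and (B) give
\[
\|\Delta_jF\|_\infty/\mu(2^{-j})\leq C2^{js}\leq C'_TD^s\leq C_{T,\sigma}e^{\sigma\rho(x)} .
\]
Altogether $\mathcal N\leq\mathcal N/2+C'_{T,\sigma}$, which is the required bound.
\end{proof}

\subsection{Proof of Theorem~\ref{liouvilleB}}
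For $w\in L^2(S\Mt)$, let $w=\sum_{\ell\geq0}w_\ell$ be its expansion in spherical harmonics along the fibres. Let $\mathcal H^r$ be the space defined by $\sum(1+\ell)^{2r}\|w_\ell\|^2<\infty$. The Carleman estimate of Paternain and Salo~\cite[Theorem 1.1]{PS}, applied to closed balls of $\Mt$, states that
\begin{equation}\label{carleman}
\sum_{\ell\geq m}\ell^{2\tau}\|w_\ell\|^2\leq\frac{C_n}{\tau}\sum_{\ell\geq m+1}\ell^{2\tau}\|(Xw)_\ell\|^2
\end{equation}
for all $\tau\geq1$, $m\geq1$ and $w\in C_c^\infty(S\Mt)$. The constant $C_n$ depends only on $n$.

The estimate extends to every $w$ such that $w$ and $Xw$ lie in all the spaces $\mathcal H^r$. Indeed, multiplying by cutoffs on $\Mt$ whose gradients tend uniformly to zero, we may assume that $w$ has compact support. A global orthonormal frame identifies $S\Mt$ with $\R^n\times S^{n-1}$, and then $X$ is the sum of $\sum a_{ij}(x)v^i\partial_{x^j}$ and a smooth vertical field. Mollifying in $x$ gives functions $w^\eps\in C_c^\infty$. By Friedrichs' Lemma, $w^\eps\to w$ and $Xw^\eps\to Xw$ in every $\mathcal H^r$.

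Now take
\[
w=\exp\bigl(iu-k\sqrt{1+\rho^2}\bigr).
\]
By Proposition~\ref{smooth}, $\|e^{iu(x,\cdot)}\|_{C^r}\leq C_re^{\rho(x)}$ for each integer $r$. The volume of $\Mt$ grows at most exponentially, since $R$ is bounded. So we can fix $k$ large enough that $w$ lies in all the $\mathcal H^r$. Moreover $Xw=\beta(v)w$, where $\beta=i\alpha-k\,d\sqrt{1+\rho^2}$ is a bounded $1$-form. Multiplication by a linear function of $v$ shifts degrees by $\pm1$. Hence
\[
\|(Xw)_\ell\|\leq\|\beta\|_\infty\bigl(\|w_{\ell-1}\|+\|w_{\ell+1}\|\bigr).
\]
As in~\cite{PS}, such a term can be absorbed. For an integer $m=\tau$ we have $(1+1/m)^{2\tau}\leq e^2$. So the right side of~\eqref{carleman} is at most $2(e^2+1)C_n\|\beta\|_\infty^2/\tau$ times the left side. Taking $\tau$ large, we get $w_\ell=0$ for $\ell\geq\tau$.

Thus $e^{iu}$ restricts to a trigonometric polynomial on every great circle of every fibre. A trigonometric polynomial of modulus one is a monomial. Its degree is its winding number, which is zero here because $u$ is a continuous real function. So $u$ is constant on great circles, and hence on fibres. \qed

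\section{Proof of Theorems~\ref{main}, \ref{triangles} and~\ref{area}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{triangles}]
Let $\alpha$ and $u$ be given by Proposition~\ref{solution}. In case (A), $Hu-\alpha(v_\perp)=-\langle P,v_\perp\rangle$ is bounded, and Theorem~\ref{liouville2} applies. Condition (B) passes from $M$ to $\Mt$, because the covering map does not increase distances, so in that case Theorem~\ref{liouvilleB} applies. In case (C) we use Proposition~\ref{liouvilleC}. In each case $u$ is constant on the fibres, and $\omega=d\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
If $M$ is of the first kind, then $\psi$ is injective by Proposition~\ref{vanishing} and Theorem~\ref{triangles}. The converse is Proposition~\ref{second}.

A manifold of finite volume satisfies (C), and it is of the first kind by Poincar\'e recurrence. After rescaling, the manifolds in items (2) and (3) of the corollary satisfy $K\leq-1$ and (B). Those in item (3) are of the first kind, since an infinite normal subgroup of a cocompact group has full limit set.
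\end{proof}

\begin{proof}[Proof of Theorem~\ref{area}]
We adapt the proof of Proposition~\ref{solution} to $\omega=f\,dA$. Identify $\partial\Mt$ with $\R/2\pi\mathbb Z$, respecting orientations. By~\eqref{Acocycle}, the function $A-\kappa$ is additive on increasing triples in any interval of length less than $2\pi$. So there is a continuous $\varphi\colon\R\to\R$ with
\[
A(\eta,\xi)=\varphi(\xi)-\varphi(\eta)+\kappa\qquad(0<\xi-\eta<2\pi).
\]
The antisymmetry of $A$ gives $\varphi(\xi+2\pi)=\varphi(\xi)-2\kappa$. The two expressions in~\eqref{defu} now define $u$ locally, up to additive constants. The rest of that proof is local. Thus $u$ is $C^1$, $Xu=\alpha(v)$, and $Hu-\alpha(v_\perp)$ is bounded. Along a full positive turn of a fibre, $u$ changes by $-2\kappa$.

Let $\theta$ be the angle from a fixed smooth unit vector field to $v$. There is a smooth $1$-form $\varsigma$ on $\Mt$ with $X\theta=\varsigma(v)$ and $H\theta=\varsigma(v_\perp)$. The relation $[X,H]=KV$ gives $d\varsigma=K\,dA$. Put
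\[
u'=u+\frac\kappa\pi\,\theta,\qquad\alpha'=\alpha+\frac\kappa\pi\,\varsigma .
\]
Then $u'$ is single valued, $Xu'=\alpha'(v)$, and $Hu'-\alpha'(v_\perp)$ is bounded. Also $d\alpha'=(f+\kappa K/\pi)\,dA$, and $(f+\kappa K/\pi)/K$ is bounded. By Theorem~\ref{liouville2}, $u'$ is constant on the fibres. Hence $d\alpha'=0$, that is, $f=-\kappa K/\pi$. The last assertion is the case $f=1$.
\end{proof}

\begin{thebibliography}{BFMSS24}

\bibitem[BG88]{BG} J.~Barge and \'E.~Ghys, \emph{Surfaces et cohomologie born\'ee}, Invent. Math. 92 (1988), 509--526.

\bibitem[BFMSS24]{BFMSS} L.~Battista, S.~Francaviglia, M.~Moraschini, F.~Sarti and A.~Savini, \emph{Bounded cohomology classes of exact forms}, Proc. Amer. Math. Soc. 152 (2024); arXiv:2211.16125.

\bibitem[Bis18]{Bis} K.~Biswas, \emph{Moebius rigidity for simply connected, negatively curved surfaces}, arXiv preprint, 2018.

\bibitem[BLP23]{BLP} J.~Bohr, T.~Lefeuvre and G.~P.~Paternain, \emph{Invariant distributions and the transport twistor space of closed surfaces}, arXiv:2301.07391.

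\bibitem[BI02]{BI} M.~Burger and A.~Iozzi, \emph{Boundary maps in bounded cohomology}, Geom. Funct. Anal. 12 (2002), 281--292.

\bibitem[CS98]{CS} C.~B.~Croke and V.~A.~Sharafutdinov, \emph{Spectral rigidity of a compact negatively curved manifold}, Topology 37 (1998), 1265--1273.

\bibitem[DFH26]{DFH} G.~M.~Dall'Ara, R.~Frigerio and E.~Had\v{z}iosmanovi\'c, \emph{Bounded cohomology classes from differential forms}, arXiv:2604.16289.

\bibitem[Fri17]{Fri} R.~Frigerio, \emph{Bounded cohomology of discrete groups}, Math. Surveys Monogr. 227, Amer. Math. Soc., 2017.

\bibitem[FH26]{FH} R.~Frigerio and E.~Had\v{z}iosmanovi\'c, \emph{The bounded area class of negatively curved surfaces}, arXiv:2609.01830.

\bibitem[Gro82]{Gro82} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982), 5--99.

\bibitem[Gro87]{Gro87} M.~Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, Springer, 1987, 75--263.

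\bibitem[GBL23]{GBL} Y.~Guedes Bonthonneau and T.~Lefeuvre, \emph{Radial source estimates in H\"older--Zygmund spaces for hyperbolic dynamics}, Ann. H. Lebesgue 6 (2023).

\bibitem[GK80]{GK} V.~Guillemin and D.~Kazhdan, \emph{Some inverse spectral results for negatively curved $2$-manifolds}, Topology 19 (1980), 301--312.

\bibitem[HI77]{HI} E.~Heintze and H.-C.~Im Hof, \emph{Geometry of horospheres}, J. Differential Geom. 12 (1977), 481--491.

\bibitem[LRS18]{LRS} J.~Lehtonen, J.~Railo and M.~Salo, \emph{Tensor tomography on Cartan--Hadamard manifolds}, Inverse Problems 34 (2018); arXiv:1705.10126.

\bibitem[LMM86]{LMM} R.~de la Llave, J.~M.~Marco and R.~Moriy\'on, \emph{Canonical perturbation theory of Anosov systems and regularity results for the Livsic cohomology equation}, Ann. of Math. 123 (1986), 537--611.

\bibitem[PS23]{PS} G.~P.~Paternain and M.~Salo, \emph{Carleman estimates for geodesic X-ray transforms}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023); arXiv:1805.02163.

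\bibitem[PSU13]{PSU13} G.~P.~Paternain, M.~Salo and G.~Uhlmann, \emph{Tensor tomography on surfaces}, Invent. Math. 193 (2013), 229--247.

\bibitem[PSU15]{PSU15} G.~P.~Paternain, M.~Salo and G.~Uhlmann, \emph{Invariant distributions, Beurling transforms and tensor tomography in higher dimensions}, Math. Ann. 363 (2015), 305--362.

\end{thebibliography}

\end{document}
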